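\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem*{ta}{Theorem A}
\newtheorem*{cb}{Corollary B}
\newtheorem*{tc}{Theorem C}
\newtheorem*{cd}{Corollary D}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}

\title[A growth gap for flows on l.c.K. manifolds]
{A sharp growth gap for holomorphic flows on compact locally conformally
K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

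\begin{abstract}
By results of Kamishima--Ornea and Istrati, a compact non-K\"ahler locally
conformally K\"ahler (l.c.K.) manifold has a Vaisman metric as soon as it
carries a nontrivial holomorphic $\CC$-action which is conformal, or has
compact closure. We prove that it suffices for the conformal dilatation at
time $t$ to be $o(|t|)$. An Inoue surface shows that $O(|t|)$ does not
suffice, and Hopf manifolds show that the exponent $1$ is optimal in every
dimension. We also obtain a Vaisman metric from any flow of positive Lee
speed which preserves only the Lee form, or only a measure with Zariski
dense support.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,J)$ is a compact connected Hermitian manifold of complex
dimension $n\geq 2$, and $\omega=g(J\cdot,\cdot)$.

\begin{de}
The metric $g$ is \emph{locally conformally K\"ahler} (l.c.K.) if
$d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, its \emph{Lee
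form}. We always require that $\theta$ is not exact.
\end{de}

Such a metric is conformal, on a covering, to a K\"ahler metric. It has a
\emph{potential} if this K\"ahler metric has a positive global potential
which the deck transformations multiply by constants. It is \emph{Vaisman} if
$\theta$ is parallel, and then it has a potential. See \cite{OV4} for both
classes.

A real holomorphic vector field $X\not\equiv0$ generates a \emph{holomorphic
flow} $\{\f_t\}_{t\in\CC}$, where $\f_{s+iy}$ is the time one map of $sX+yJX$.
The Lee field of a Vaisman metric, dual to its Lee form, generates a
holomorphic flow of isometries. We say that $X$ is \emph{of Lee type} if it
is a nonzero complex multiple of the Lee field of a Vaisman metric on $(M,J)$
whose Lee form is cohomologous to $\theta$.

The idea of recognizing Vaisman manifolds by their transformations is due to
Kamishima and Ornea. Theorem A of their preprint \cite{KO1} is stated for a
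purely conformal circle, that is, a circle of holomorphic conformal maps
lifting to nontrivial homotheties. A circle is not quite enough (see Remark
\ref{hopfex}), although it does produce a metric with potential, as Ornea and
Verbitsky showed \cite{OV2}. In its published form \cite{KO2} the theorem says
that $g$ is conformal to a Vaisman metric if a whole holomorphic flow is
conformal. Istrati \cite{Is} extended this: any holomorphic flow contained in a
compact group of biholomorphisms gives a Vaisman metric. Related criteria, for
the Lee field of $g$ itself, are in \cite{MMO}. Conformal biholomorphisms of
$M$ form a compact group, so both \cite{KO2} and \cite{Is} start from a compact
group. Our aim is to obtain compactness as a conclusion.

We first measure the failure of $\f_t$ to be conformal by its \emph{dilatation}
$D(t)$, the Lipschitz constant of $\f_t$ for the metric $g/g(X,X)$. It is at
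most the usual quasiconformal distortion, and $D\equiv1$ exactly for conformal
flows. Our main result (Theorem A) is that
\[
D(t)=o(|t|)\quad\Longleftrightarrow\quad D\ \text{is bounded}
\quad\Longleftrightarrow\quad X\ \text{is of Lee type}.
\]
Nothing is assumed about the zeros of $X$, the Lee class, or the action on the
K\"ahler covering. The bound is optimal: there are flows with $D(t)=O(|t|)$ on
Inoue surfaces, and flows with $D(t)=O(|t|^{1+\eps})$ on non-Vaisman Hopf
manifolds, for every $n$ and every $\eps>0$. We do not know whether $O(|t|)$
suffices when $n\geq3$. Growth gaps of this kind were found for symplectic maps
by Polterovich \cite{Po} and for automorphisms of compact K\"ahler manifolds by
Cantat and Paris-Romaskevich \cite{CP}. Here the main tool is a
plurisubharmonic function on the covering which the flow changes only by
constants.

In the last section we make no hypothesis on the derivatives of $\f_t$. We
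assume that the integral of $\theta$ along orbits can grow linearly in time,
as it does for a purely conformal circle. Then $X$ is of Lee type as soon as
the flow preserves the Lee form, or a measure with Zariski dense support
(Theorem C). Without either invariance, one of the orbits is still an elliptic
curve (Corollary D).

\section{Transformations of sublinear dilatation}

Let $p:\tilde M\to M$ be the smallest covering on which $\theta$ is exact, and
$\Gamma$ its deck group. Write $p^*\theta=-du$ and $\rho=e^u$. Then
$\Omega=\rho\,p^*\omega$ is K\"ahler, and each $\ga\in\Gamma$ multiplies $\rho$
and $\Omega$ by a constant $\chi(\ga)$. The character $\chi$ is nontrivial. We
keep the notation $X$, $\f_t$ for the lifts, which commute with $\Gamma$, and put
\[
q=\Omega(X,JX),\qquad c(t,x)=u(\f_tx)-u(x).
\]
The function $c(t,\cdot)$ descends to $M$, where it is the integral of
$-\theta$ along an orbit segment. Note that
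\begin{equation}\label{cocycle}
c(t+t',x)=c(t,\f_{t'}x)+c(t',x),\qquad dc(t,\cdot)=\theta-\f_t^*\theta .
\end{equation}
We set $dd^c=2i\partial\bar\partial$, write $d^2t$ for Lebesgue measure on
$\CC$, and abbreviate plurisubharmonic to psh. Standard facts on psh functions
are taken from \cite{De}. The constant $C$ may change from line to line.

Since $d\Omega=0$ and $[X,JX]=0$, Cartan's formula gives
\begin{equation}\label{first}
dq=\Ll_{JX}\iota_X\Omega-\Ll_X\iota_{JX}\Omega .
\end{equation}
If locally $\Omega=dd^cF$, then $q=X^2F+(JX)^2F$. Hence
$dd^cq=\Ll_X^2\Omega+\Ll_{JX}^2\Omega$, a formula used for homothetic fields in
\cite{OV2}. For $w\in C^2_c(\CC)$ it integrates to
\begin{equation}\label{second}
dd^c\int_\CC w(t)\,q\circ\f_t\,d^2t=\int_\CC\Delta w(t)\,\f_t^*\Omega\,d^2t .
\end{equation}
For $\kappa>0$ we shall use the weight
\[
w_\kappa(s+iy)=\bigl(e^{-\kappa s/3}-\tfrac12\bigr)_+^3\cos^3(\kappa y/2)
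\quad\text{for }|y|\leq\pi/\kappa,
\]
extended by zero. It is of class $C^2$, positive near $0$, and supported in a
left half-strip. The second derivative of its first factor is at least
$\kappa^2$ times that factor. For the second factor the corresponding constant
is $-3\kappa^2/4$. Thus
\begin{equation}\label{weight}
0\leq w_\kappa\leq e^{-\kappa s},\qquad
\Delta w_\kappa\geq\tfrac14\kappa^2w_\kappa .
\end{equation}

We use the earlier criteria in the following form.

\begin{pr}[\cite{KO2}, \cite{Is}]\label{compact}
If $\{\f_t\}_{t\in\CC}$ is relatively compact for uniform convergence on $M$,
then its closure is a torus $\TT$ of biholomorphisms, and $X$ is of Lee type
for a $\TT$-invariant Vaisman metric.
\end{pr}

Indeed, averaging first $\theta$ and then the correspondingly rescaled $\omega$
over $\TT$ gives an invariant l.c.K. metric $g'$ with cohomologous Lee form.
The cited results show that $g'/g'(X,X)$ is Vaisman, with Lee field in $\CC X$.

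The next statement holds for every holomorphic flow. Its first half is a
positivity property of the Lee class. For that question on general l.c.K.
manifolds see \cite{PSY}; in the presence of a flow we can argue directly.

\begin{pr}\label{psh}
There is a psh function $v\not\equiv-\infty$ on $\tilde M$ such that $v-u$
descends to $M$. It can be chosen so that $v\circ\f_t=v+\ell(t)$ for a real
linear form $\ell$ on $\CC$.
\end{pr}

\begin{proof}
For $\tau\in\RR$, $a>0$ and $T>1$ put
\begin{gather*}
G(\tau,x)=\frac1{2\pi}\int_{|t|<e^\tau}(\tau-\log|t|)\,q(\f_tx)\,d^2t,\\
W_{a,T}(x)=\min_{\tau\leq T}\Bigl(\frac{G(\tau,x)}a+T-\tau\Bigr).
\end{gather*}
Let $B\subset\tilde M$ be a coordinate ball. The pull-back of $\Omega$ by
$(t,x)\mapsto\f_tx$ has a psh potential $\Psi$ on $\CC\times B$, and
$\Delta_t\Psi=q(\f_tx)$. By Jensen's formula, $G(\tau,x)+\Psi(0,x)$ is the mean
of $\Psi(\cdot,x)$ on the circle $|t|=e^\tau$. So
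$G(\Rea\tau,x)+\Psi(0,x)$ is psh in $(\tau,x)\in\CC\times B$. Kiselman's
minimum principle \cite{Ki} says that a psh function on
$\{\Rea\tau<T\}\times B$ which is independent of $\Ima\tau$ has a psh infimum
over $\tau$. Therefore $dd^cW_{a,T}\geq-\Omega/a$. As
$0\leq W_{a,T}\leq G(T,\cdot)/a$, the function
\[
v_T=\frac1T\int_{T^{-1/2}}^\infty W_{a,T}\,\frac{da}a
\]
is finite and continuous, and $dd^cv_T\geq-T^{-1/2}\Omega$.

From $W_{a,T}\circ\ga=W_{a/\chi(\ga),T}$ we get
\[
v_T\circ\ga-v_T=\frac1T\int_{T^{-1/2}/\chi(\ga)}^{T^{-1/2}}
W_{a,T}\,\frac{da}a .
\]
For $a\leq1$, the choice $\tau=\frac12\log a$ gives
$W_{a,T}\leq T+\frac12|\log a|+C\rho$. If $X_x\neq0$, then
$G(\tau,x)\geq b\tau$ for all $\tau$, with some $b=b(x)>0$, and so
$W_{a,T}(x)\geq T$ for $a\leq b$. Hence, as $T\to\infty$, the differences
$v_T\circ\ga-v_T$ are locally uniformly bounded and tend to $\log\chi(\ga)$
almost everywhere.

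Subtract from $v_T$ its maximum on a fixed compact set whose interior projects
onto $M$. The resulting functions are locally uniformly bounded above and do
not tend to $-\infty$ uniformly on that set. A subsequence converges in
$L^1_{loc}$ to a psh function $v$, and $v\circ\ga=v+\log\chi(\ga)$. This is the
first assertion.

The functions $f\in L^1(M)$ of mean zero for which $u+f\circ p$ is psh thus
form a nonempty compact convex set. The flow acts on it by commuting continuous
affine maps, sending $f$ to $f\circ\f_t+c(t,\cdot)$ minus its mean. The
Markov--Kakutani theorem gives a fixed point $f$. For $v=u+f\circ p$, the
difference $v\circ\f_t-v$ is a constant $\ell(t)$, additive and continuous
in $t$.
\end{proof}

\begin{de}
Let $M^\circ=\{X\neq0\}$ and $g_X=g/g(X,X)$. The \emph{dilatation} of the flow
is $D(t)=\sup_{M^\circ}\|d\f_t\|_{g_X}$.
\end{de}

Let $K(t)$ be the usual conformal distortion, the maximum over $M$ of the ratio
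of the extreme singular values of $d\f_t$. Since $d\f_t(X)=X$, the number
$D(t)$ compares the largest singular value with the stretching of $X$. Hence
\begin{equation}\label{DK}
D(t)\leq K(t)\leq D(t)D(-t).
\end{equation}
In particular $D$ is locally bounded. Changing the Hermitian metric changes $D$
by a bounded factor, so the Vaisman metric below need not be conformal to $g$.

\begin{ta}
Let $(M,g,J)$ be a compact non-K\"ahler l.c.K. manifold and $X\not\equiv0$ a
holomorphic vector field. The following are equivalent:
\begin{enumerate}
\item $D(t)=o(|t|)$ as $t\to\infty$ in $\CC$;
\item $D$ is bounded;
\item $(M,J)$ has a Vaisman metric with Lee form cohomologous to $\theta$, and
$X$ is a complex multiple of its Lee field.
\end{enumerate}
In particular, $K(t)=o(|t|)$ implies {\rm (3)}.
\end{ta}

\subsection*{Proof of Theorem A}
A flow of Lee type preserves a Hermitian metric, so (3) implies (2), and (2)
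implies (1). From now on we assume (1), and we fix $v$ and $\ell$ as in
Proposition \ref{psh}. Put $L(t)=\max_M\|d\f_t\|_g$.

\begin{lm}\label{poly}
$L(t)$ grows at most polynomially.
\end{lm}

\begin{proof}
At a zero $x$ of $X$ we have $d\f_t=e^{tA_x}$, where $A_x$ is the linear part
of $X$. Two distinct eigenvalues of $A_x$ would make $K$ grow exponentially
along a ray. A single eigenvalue with a nonzero nilpotent part would give
$K(t)\geq|t|^2/C$. But $K(t)=o(|t|^2)$ by \eqref{DK}, so $A_x$ is a scalar
$\mu_x$.

Suppose that $\mu=\mu_{x_0}\neq0$. By Poincar\'e's linearization theorem
$\f_{2\pi i/\mu}$ is the identity near $x_0$, hence on $M$. The resulting
circle action is linearizable at each zero, so $\mu_x=k_x\mu$ with $k_x$ a
nonzero integer. All zeros are then nondegenerate. Bott's residue formula
\cite{Bo} gives $\sum_xP(A_x)/\det A_x=0$ for every invariant polynomial $P$ of
degree less than $n$. For $P=(\operatorname{tr})^{n-2}$ it reads
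$\sum_xk_x^{-2}=0$, which is absurd.

So $\nabla X$ vanishes wherever $X$ does. By the \L ojasiewicz inequality,
$|\nabla X|\leq C|X|^a$ on $M$ for some $a>0$. Thus $|X|^{-a}$ is a uniformly
Lipschitz function of $t$ along the orbits in $M^\circ$, and
\[
\bigl(|X_{\f_tx}|/|X_x|\bigr)^a\leq1+C|t|\,|X_{\f_tx}|^a\leq C(1+|t|).
\]
Since $\|d\f_t(x)\|_g\leq D(t)|X_{\f_tx}|/|X_x|$ and $M^\circ$ is dense, the
lemma follows.
\end{proof}

\begin{lm}\label{log}
$|c(t,x)-\ell(t)|\leq C\log(2+|t|)$ for all $t\in\CC$ and $x\in M$.
\end{lm}

\begin{proof}
We may assume that the function $f=v-u$ on $M$ is nonpositive. It is locally
psh up to a smooth function, so $e^{-\eps f}$ is integrable for some $\eps>0$.
Hence each ball $B(x,\delta)$ with $\delta\leq1/2$ contains a point $x'$ with
$f(x')\geq C\log\delta$. At this point
\[
c(t,x')-\ell(t)=f(x')-f(\f_tx')\geq C\log\delta .
\]
Take $\delta=1/(2+L(t))$. Then $|c(t,x)-c(t,x')|\leq C$ by \eqref{cocycle}, and
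Lemma \ref{poly} gives the lower bound. The upper bound follows from
$c(t,x)=-c(-t,\f_tx)$.
\end{proof}

This proof does not involve $\Omega$. It applies on any covering of $M$, to any
smooth $u$ whose differential descends to $M$, and to any $v$ and $\ell$ having
the properties in Proposition \ref{psh}.

\begin{lm}\label{nonzero}
The form $\ell$ is not zero. Consequently $X$ has no zeros and $L(t)=o(|t|)$.
\end{lm}

\begin{proof}
Suppose $\ell=0$. By the two preceding lemmas, $q\circ\f_t$ and its
differential grow at most polynomially in $t$, locally uniformly on $\tilde M$.
Fix $m$ large and put, for $R\geq1$,
\[
\beta_R(t)=\Bigl(1+\frac{|t|^2}{R^2}\Bigr)^{-m},\qquad
F_R=\int_\CC\beta_R(t)\,q\circ\f_t\,d^2t .
\]
Then $F_R$ is of class $C^1$, it is positive over $M^\circ$, and
$F_R\circ\ga=\chi(\ga)F_R$. By \eqref{first} and integration by parts in
$t=s+iy$,
\[
dF_R=\int_\CC\bigl(\partial_s\beta_R\;\f_t^*\iota_{JX}\Omega
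-\partial_y\beta_R\;\f_t^*\iota_X\Omega\bigr)\,d^2t .
\]
The K\"ahler metric is $q\,g_X$, so both one-forms under the integral have
$g_X$-norm at most $D(t)\,q\circ\f_t$. Also
$|\nabla\beta_R|\leq4m\beta_R/(R+|t|)$. Therefore
\[
|d\log F_R|_{g_X}\leq\eps_R:=8m\,\sup_{t\in\CC}\frac{D(t)}{R+|t|},
\]
and $\eps_R\to0$ as $R\to\infty$, by (1). Choose $\ga$ with $\chi(\ga)\neq1$
and a path from a point $x$ to $\ga x$ avoiding the zeros of $X$. Then
$|\log\chi(\ga)|$ is at most $\eps_R$ times the $g_X$-length of this path, for
every $R$. This is a contradiction.

At a zero $x$ we would have $c(\cdot,x)=0$, which Lemma \ref{log} now forbids.
Hence $g_X$ and $g$ are uniformly equivalent.
\end{proof}

\begin{lm}\label{pot}
$M$ has an l.c.K. metric with potential.
\end{lm}

\begin{proof}
Multiplying $X$ by a complex number, we arrange that $\ell(t)=2\Rea t$. Put
\[
\psi=\int_\CC w_1(t)\,q\circ\f_t\,d^2t .
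\]
By Lemma \ref{poly} and Cauchy's estimates, the derivatives of $\f_t$ of each
fixed order grow polynomially. By Lemma \ref{log} and \eqref{cocycle}, each
derivative of $q\circ\f_t=\rho\,e^{c(t,\cdot)}\,|X|^2\circ\f_t$ is locally
bounded by $e^{2\Rea t}$ times a polynomial in $|t|$. The same holds for
$\f_t^*\Omega$. So the integral converges smoothly and \eqref{second} remains
valid for $w_1$. By \eqref{weight}, $dd^c\psi>0$. Finally $\psi>0$ and
$\psi\circ\ga=\chi(\ga)\psi$, so $\psi^{-1}dd^c\psi$ descends to the required
metric.
\end{proof}

A \emph{linear Hopf manifold} is a quotient
$(\CC^m\setminus\{0\})/\langle\ga\rangle$, where $\ga$ is an invertible linear
map whose eigenvalues have modulus less than $1$.

\begin{lm}\label{linear}
If $M$ embeds holomorphically in a linear Hopf manifold, then the flow is
relatively compact.
\end{lm}

\begin{proof}
Let $V\subset\CC^m\setminus\{0\}$ be a component of the preimage of $M$. It is
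noncompact, so $M=V/\langle\ga\rangle$ after replacing $\ga$ by a power. The
holomorphic functions on $V$ killed by $P(\ga^*)$, where $P$ is the
characteristic polynomial of $\ga$, are the sections of a flat vector bundle on
$M$. They form a finite dimensional space which contains the coordinates and is
preserved by the lifted flow. We embed $V$ again, by a basis of this space.
Now $V$ spans $\CC^m$, the map $\ga$ is still a linear contraction, and
$\f_t=e^{tA}$ for a matrix $A$ commuting with $\ga$.

By the Remmert--Stein theorem $V\cup\{0\}$ is analytic. Let $I$ be its ideal
at $0$ and $\mathfrak m$ the maximal ideal. An invertible matrix commuting with
$\ga$ preserves $V$ if and only if it preserves $I$, that is, all the ideals
$I+\mathfrak m^k$. So these matrices form an algebraic group $\mathcal G$,
which acts on $M$. Write the Jordan decompositions as
\[
\ga=U e^{-H}e^{-N_1},\qquad A=A_{ss}+N_2 .
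\]
Here all the matrices commute, $N_1$ and $N_2$ are nilpotent, and $U,H,A_{ss}$
are diagonalizable. The eigenvalues of $U$ have modulus $1$ and those of $H$
are positive. As $\mathcal G$ is algebraic, $N_1$ and $N_2$ lie in its Lie
algebra.

Choose a smooth $\hat u$ on $V$ with $\hat u\circ\ga=\hat u-1$. Let $f\neq0$ be
a linear form with $f\circ\ga=\mu f$ and $f\circ A=\alpha f$, and put
$h=-\log|\mu|$. Lemma \ref{log}, applied to $\hat u$ and $h^{-1}\log|f|$, gives
\[
\hat u\circ\f_t-\hat u=\Rea(t\alpha/h)+O(\log(2+|t|)).
\]
So $\alpha/h$ is the same number $a$ for all joint eigenvalues $(\mu,\alpha)$,
that is, $A_{ss}=aH$. Put $N(t)=tN_2-\Rea(at)N_1$ and
$j=\lfloor\Rea(at)\rfloor$. Then
\[
\ga^je^{tA}=b_t\,e^{N(t)},\qquad b_t=U^je^{(at-j)H}e^{(\Rea(at)-j)N_1},
\]
and $b_t$ stays in a compact subset of $\mathcal G$. It remains to show that
$N(t)=0$ for all $t$.

Suppose $N=N(t_0)\neq0$. It induces a vector field $Z$ on $M$, with real flow
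$\phi_s=b_{st_0}^{-1}\f_{st_0}$. By Lemma \ref{nonzero},
$\|d\phi_s\|_g=o(|s|)$. Fix $x\in V$ with $Nx\neq0$. Given $R\geq1$, choose an
integer $k$ such that the vector polynomial $\xi(s)=\ga^ke^{sN}x$ satisfies
\[
1\leq\max_{-R\leq s\leq R}|\xi(s)|\leq\|\ga^{-1}\|,
\]
and let $s$ attain this maximum. Then $\xi(s)$ lies in a fixed compact subset
of $V$. The degree of $\xi$ is less than $m$, so Markov's inequality gives
$|N\xi(s)|=|\xi'(s)|\leq C/R$. Thus $|Z|_g\leq C/R$ at $\phi_s(x)$. Since
$d\phi_{-s}$ carries this vector to $Z_x\neq0$, we get
$\|d\phi_{-s}\|_g\geq R/C$ with $|s|\leq R$. For large $R$ this is a
contradiction.
\end{proof}

If $n\geq3$, every compact l.c.K. manifold with potential embeds
holomorphically in a linear Hopf manifold \cite{OV1}, \cite{OV3}. So Lemmas
\ref{pot} and \ref{linear} and Proposition \ref{compact} give (3).

For $n=2$ we use the classification of surfaces (compare \cite{Pe}). It is
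enough to bound $L$, and for this we may pass to a finite covering. The
potential excludes rational curves, so $M$ is a minimal non-K\"ahler surface.
If it is not of class VII, it is finitely covered by a non-K\"ahler principal
elliptic bundle over a curve of positive genus \cite{BHPV}, \cite{Be}. On such
a bundle all holomorphic vector fields come from the structure group, which is
compact. If $M$ is of class VII, then $b_2=c_2=0$ because $X$ has no zeros.
Hence $M$ is a Hopf or an Inoue surface \cite{Te}. Inoue surfaces have no
l.c.K. metric with potential \cite[Corollary 4.13]{Ot}. A Hopf surface is
finitely covered by a primary one, defined by
$(z,w)\mapsto(\alpha z+\eps w^m,\beta w)$. This embeds in a linear Hopf
manifold by $(z,w,w^m)$, and Lemma \ref{linear} applies. Theorem A is proved.
\qed

\medskip
For circles, the setting of \cite{KO1}, we obtain:

\begin{cb}
Let $X\not\equiv0$ generate a circle of holomorphic conformal transformations
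of a compact non-K\"ahler l.c.K. manifold. If the real flow of $JX$ has
conformal distortion $o(|y|)$ at time $y$, then the manifold has a Vaisman
metric.
\end{cb}

\begin{proof}
The circle preserves $g_X$, so $D(s+iy)=D(iy)\leq K(iy)$.
\end{proof}

\begin{re}\label{inoue}
\emph{In Theorem A, $o(|t|)$ cannot be replaced by $O(|t|)$.} An Inoue surface
$S^+$ with real parameter is a quotient of $\{\Ima w>0\}\times\CC$. It carries
Tricerri's l.c.K. metric \cite{Tr}, with unitary coframe
\[
\eta_1=\frac{dw}{\Ima w},\qquad \eta_2=dz-(\Ima z)\,\eta_1,
\]
and the holomorphic flow $\f_t(w,z)=(w,z+t)$. The field $X$ has constant
length, $\f_t^*\eta_1=\eta_1$ and $\f_t^*\eta_2=\eta_2-(\Ima t)\eta_1$. So
$D(t)\leq1+|t|$. But $S^+$ has no Vaisman metric \cite{Be}.
\end{re}

\begin{re}\label{hopfex}
\emph{The exponent $1$ is optimal in each dimension.} Fix $m\geq1$. For
$(z,w)\in\CC\times\CC^{n-1}$ consider the commuting maps
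\[
\f_t(z,w)=(e^{mt}z,e^tw),\qquad\tau_s(z,w)=(z+sw_1^m,w).
\]
Let $M$ be the quotient of $\CC^n\setminus\{0\}$ by $\ga=\f_{-\log2}\tau_1$.
Rescaling $z$ exhibits $M$ as a small deformation of a diagonal Hopf manifold,
so it is l.c.K. \cite{OV1}. It contains a non-diagonal Hopf surface, which has
no Vaisman metric \cite{Be}. A compact complex surface in a Vaisman manifold is
Vaisman \cite{OV4}, so $M$ has no Vaisman metric either.

We claim that $D(t)=O(|t|^{1+1/m})$. Fix a compact set projecting onto $M$. For
$x$ in this set choose $j$ so that $\ga^j\f_tx=\f_{t'}\tau_jx$ lies in it too,
where $t'=t-j\log2$. Let $\nu$ be the value of $|z|^{1/m}+|w|$ at $\tau_jx$.
Then $|e^{t'}|$ is comparable to $1/\nu$, and
$\nu^{\pm1}\leq C(1+|j|)^{1/m}$. It follows that $|j|\leq C(1+|t|)$. The
nonzero entries of the differential of $\f_{t'}\tau_j$ are $e^{t'}$, $e^{mt'}$
and $mj\,e^{mt'}w_1^{m-1}$. As $|w_1|\leq\nu$, they are all
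$O((1+|j|)^{1+1/m})$. Since $X$ has no zeros, the claim follows.

The maps $\f_{-s\log2}\tau_s$, $s\in\RR$, define a circle action on $M$ whose
orbits generate $\pi_1(M)$. It is purely conformal for an averaged l.c.K.
metric. So some hypothesis on $JX$, as in \cite{KO2} or in Corollary B, is
needed.
\end{re}

\section{Transformations preserving the Lee form or a measure}

Now $X\not\equiv0$ is an arbitrary holomorphic vector field. Let $Y\subset M$
be a nonempty closed analytic subset, invariant under the flow. Put
$\tilde Y=p^{-1}Y$ and
\[
h(t)=\max_{x\in Y}c(t,x),\qquad \hat h(R)=\max_{|t|\leq R}h(t).
\]
By \eqref{cocycle}, $\hat h$ is subadditive and $|c(t,x)|\leq\hat h(|t|)$
on $Y$.

\begin{de}
The \emph{Lee speed} on $Y$ is
$\la(Y)=\lim_{R\to\infty}\hat h(R)/R=\inf_R\hat h(R)/R$. The Lee speed of the
flow is $\la(M)$.
\end{de}

Thus the Lee speed is positive as soon as the time averages of $\theta(X)$ fail
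to tend to zero along a single real orbit.

Suppose $\la=\la(Y)>0$. We call a sequence $t_j\to\infty$ in $\CC$
\emph{extremal} if there are numbers $\la_j\geq\la$, tending to $\la$, with
\begin{equation}\label{extremal}
h(t)-\la_j|t|\leq h(t_j)-\la_j|t_j|+C\qquad\text{for all $t$ and $j$.}
\end{equation}
Such sequences exist. If $h(t)-\la|t|$ is bounded above, take $\la_j=\la$ and
$t_j$ with $|t_j|\leq j$ and $h(t_j)=\hat h(j)$. Otherwise take $\la_j=\la+1/j$
and let $t_j$ maximize the left side. Setting $t=0$ in \eqref{extremal} shows
that $h(t_j)\geq\la|t_j|-C$.

To take limits of the maps $\f_{t_j}$, we embed $M$ smoothly in the unit sphere
of a Euclidean space. Let $\mathcal C$ be the closed cone over $M$, and define
$E:\tilde M\to\mathcal C$ by $E(x)=\sqrt{\rho(x)}\,p(x)$. This map is Lipschitz
for the K\"ahler metric. We have
\[
E\circ\f_t=\Phi_t\circ E,\qquad q=Q\circ E,
\]
where $\Phi_t:\mathcal C\to\mathcal C$ is homogeneous of degree $1$ and
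uniformly Lipschitz for bounded $t$, and $Q$ is continuous and homogeneous of
degree $2$.

\begin{lm}\label{disc}
There is $C$ such that every holomorphic map $f:\{|\zeta|<2\delta\}\to\tilde M$
satisfies $|E(f(\zeta))-E(f(0))|^2\leq C\int f^*\Omega$ for $|\zeta|\leq\delta$.
\end{lm}

\begin{proof}
Let $a=\int f^*\Omega$. By the length--area inequality, some circle $|\zeta|=b$
with $\delta<b<2\delta$ has an image $\Lambda$ of K\"ahler length at most
$C\sqrt a$. Since $M$ is compact and $\Gamma$ acts by homotheties, Lelong's
inequality holds in the following uniform form. A holomorphic disc through $y$,
with boundary outside the K\"ahler ball of centre $y$ and radius
$r\leq\sqrt{\rho(y)}/C$, has area at least $r^2/C$. So each $y=f(\zeta)$ with
$|\zeta|\leq b$ satisfies $d(y,\Lambda)\leq C\sqrt a$ or $|E(y)|\leq C\sqrt a$.
The image of $\{|\zeta|\leq b\}$ under $E\circ f$ is therefore covered by two
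balls of radius $C\sqrt a$. Being connected, it has diameter at most
$4C\sqrt a$.
\end{proof}

\begin{pr}\label{limit}
Let $\la(Y)>0$ and let $(t_j)$ be extremal. There are a subsequence and a real
linear form $\ell\neq0$ on $\CC$ such that:
\begin{enumerate}
\item $\exp(c(t_j,\cdot)-h(t_j))$ converges uniformly on $Y$ to a function
$\sigma$ with maximum $1$;
\item $Y'=\{\sigma=0\}$ is an invariant analytic set;
\item $\f_{t_j}$ converges locally uniformly on $Y\setminus Y'$ to a map $\pi$;
\item for $x\in Y\setminus Y'$, the function $c(\cdot,\pi(x))-\ell$ is bounded
above and the function $c(\cdot,x)-\ell$ is bounded below.
\end{enumerate}
\end{pr}

\begin{proof}
Write $t_j=R_je_j$ with $R_j=|t_j|$. After extraction and a rotation of $X$,
$e_j\to1$. Put $\ell(t)=\la\Rea t$ and
\[
E_j(t,x)=e^{-h(t_j)/2}E(\f_{t_j+e_jt}\,x)=\Phi_{e_jt}E_j(0,x).
\]
By \eqref{extremal}, on $\tilde Y$ we have
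\begin{equation}\label{size}
|E_j(t,\cdot)|^2\leq C\exp\bigl(\la_j(|R_j+t|-R_j)\bigr)\rho .
\end{equation}
Take $\kappa=\la/2$ and a smooth $\eta:\RR\to[0,1]$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
\beta_j(t)=\eta(R_j+\Rea t)\,w_\kappa(t),\qquad
\psi_j=\int_\CC\beta_j(t)\,Q(E_j(t,\cdot))\,d^2t .
\]
On the support of $\beta_j$, the right side of \eqref{size} is at most
$Ce^{\ell(t)}\rho$. So $0\leq\psi_j\leq C\rho$ on $\tilde Y$.

The inequality $\Delta\beta_j\geq\kappa^2\beta_j/4$ can fail only on a
rectangle where $t_j+e_jt$ is bounded, and there the error is
$O(e^{\kappa R_j})$. As $h(t_j)\geq\la R_j-C$, formula \eqref{second} gives
\[
dd^c\psi_j+\eps_j\Omega\geq\frac{\kappa^2}4\,e^{-h(t_j)}
\int_\CC\beta_j(t)\,\f_{t_j+e_jt}^*\Omega\,d^2t,\qquad\eps_j\to0 .
\]
Let $f$ be a holomorphic map of the closed unit disc to $\tilde Y$, and let
$|\zeta|\leq\delta<1/2$. Apply Lemma \ref{disc} to each
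$\f_{t_j+e_jt}\circ f$, and Jensen's formula to $\psi_j\circ f$. We obtain
\begin{multline}\label{modulus}
\int_\CC\beta_j(t)\,|E_j(t,f(\zeta))-E_j(t,f(0))|^2\,d^2t\\
\leq\frac C{|\log2\delta|}\Bigl(\max\psi_j\circ f
+\eps_j\int_{|z|<1}\log\frac1{|z|}\,f^*\Omega\Bigr).
\end{multline}
For small $t$ and large $j$, the weight $\beta_j$ is bounded below and
$\Phi_{-e_jt}$ is uniformly Lipschitz. So the left side controls
$|E_j(0,f(\zeta))-E_j(0,f(0))|^2$. Using affine discs in charts of a resolution
of $Y$, we see that the maps $E_j(0,\cdot)/\sqrt\rho$, which descend to $Y$ and
are bounded by $1$, are equicontinuous on the resolution. A subsequence
converges uniformly on $Y$. Let $E_\infty=\lim E_j(0,\cdot)$. Then (1) and (3)
hold with $\sigma=|E_\infty|^2/\rho$ and $\pi=E_\infty/|E_\infty|$. Moreover
$E_\infty\circ\f_t=\Phi_tE_\infty$, so $Y'$ is invariant. In the limit
\eqref{size} becomes
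\begin{equation}\label{size2}
|\Phi_tE_\infty|^2\leq Ce^{\ell(t)}\rho\qquad(t\in\CC),
\end{equation}
which gives the first half of (4).

The $\psi_j$ converge locally uniformly on $\tilde Y$ to
$\psi=\int w_\kappa(t)\,Q(\Phi_tE_\infty)\,d^2t$. If $\sigma(x)>0$, then
$\pi(x)$ is not a fixed point, by \eqref{size2}, and so $\psi(x)>0$. Hence
$\psi$ vanishes exactly over $Y'$. So does
\[
\psi^\sharp=\sup_{t\in\CC}e^{-\ell(t)}\psi\circ\f_t .
\]
We have $\psi^\sharp\leq C\rho$ by \eqref{size2}, and
$\psi^\sharp\circ\f_t=e^{\ell(t)}\psi^\sharp$. This gives the second half
of (4).

It remains to show that $Y'$ is analytic. If $f(0)$ lies over $Y'$, the limit
of \eqref{modulus} gives $\psi(f(\zeta))\leq\frac12\max\psi\circ f$ for
$|\zeta|\leq\delta_0$, with $\delta_0$ independent of $f$. By iteration,
$\psi(f(\zeta))\leq2|\zeta|^a\max\psi\circ f$ for a fixed $a>0$. Applying this
to all the discs $\f_t\circ f$, we get
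\begin{equation}\label{holder}
\psi^\sharp(f(\zeta))\leq C|\zeta|^a\max\rho\circ f .
\end{equation}
Let $\nu:B\to\tilde Y$ come from a chart of the resolution, and let $F$ be the
upper semicontinuous regularization of $\psi^\sharp\circ\nu$. The function
$(t,z)\mapsto\psi(\f_t\nu(z))$ is psh, since $dd^c\psi_j\geq-\eps_j\Omega$.
Hence $e^{\ell(t)}F(z)$, a regularized supremum of multiples of its translates,
is psh on $\CC\times B$. Restricting to graphs, we see that $|e^P|F$ is psh for
every polynomial $P$. Thus $\log F$ is psh or identically $-\infty$. By
\eqref{holder} its Lelong number is at least $a$ at the points over $Y'$, and
it is zero elsewhere. Upper level sets of Lelong numbers are analytic by Siu's
theorem \cite{Si}. The proper mapping theorem now gives (2).
\end{proof}

For a real linear form $\ell$ on $\CC$, let $S_\ell$ be the set of $x\in M$ for
which $c(\cdot,x)-\ell$ is bounded. It is invariant under the flow.

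\begin{pr}\label{rigid}
Let $\ell\neq0$, and let $Y$ be the analytic Zariski closure of a nonempty
invariant set $S\subset S_\ell$. Then $Y\subset S_\ell$, and the flow on $Y$ is
relatively compact for uniform convergence.
\end{pr}

\begin{proof}
We have $h\geq\ell-C$, so $\la=\la(Y)\geq\|\ell\|>0$. Apply Proposition
\ref{limit} to an extremal sequence $(t_j)$. Some point of $S$ lies outside
$Y'$, so $h(t_j)\leq\ell(t_j)+C$. Then \eqref{extremal} yields
\[
h(t)\leq\la|t|+C,\qquad\la|t_j|\leq\ell(t_j)+C .
\]
Hence $\la=\|\ell\|$, and $\delta(t)=\la|t|-\ell(t)$ is bounded along $(t_j)$.
Conversely, let $\tau_k\to\infty$ be any sequence along which $\delta$ is
bounded. Then $(\tau_k)$ is extremal, $h(\tau_k)=\ell(\tau_k)+O(1)$, and
\begin{equation}\label{shift}
\delta(\tau_k+b)-\delta(\tau_k)\to0\quad\text{for each fixed }b\in\CC .
\end{equation}

By \eqref{shift} for $(t_j)$, we can choose $j_k>k$ so that
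$\tau_k=t_{j_k}-t_k$ is such a sequence. Apply Proposition \ref{limit} to it,
obtaining $\sigma_0$ and $\pi_0$. We may also assume that
$\exp(h(t_{j_k})-h(t_k)-h(\tau_k))$ has a limit $\sigma_*>0$.

Let $x\in S$. On the closure of its orbit $c-\ell$ is uniformly bounded, so
this compact set avoids $Y'$. Put $y_k=\f_{-t_k}x$. By uniform convergence on
that set,
\begin{gather*}
d(\f_{\tau_k}x,x)=d(\f_{t_{j_k}}y_k,\f_{t_k}y_k)\to0,\\
c(\tau_k,x)=c(t_{j_k},y_k)-c(t_k,y_k)=h(t_{j_k})-h(t_k)+o(1).
\end{gather*}
So $S$ lies in the compact set
$Y_*=\{x\in Y:\sigma_0(x)=\sigma_*,\ \pi_0(x)=x\}$.

The map $\pi_0$ is holomorphic on $\{\sigma_0>0\}$, being a locally uniform
limit of holomorphic maps. Near a fixed point of $\pi_0$ write $\theta=-du_0$.
By \eqref{cocycle}, $\log\sigma_0-u_0\circ\pi_0+u_0$ is constant near that
point. So $\sigma_0$ is locally constant on the fixed set of $\pi_0$, and $Y_*$
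is analytic. Therefore $Y_*=Y$. This means that $\f_{\tau_k}\to\mathrm{id}$ and
$c(\tau_k,\cdot)=\ell(\tau_k)+O(1)$, uniformly on $Y$. For $x\in Y$ we now have
\[
c(t,\f_{\tau_k}x)=c(t+\tau_k,x)-c(\tau_k,x)\leq\ell(t)+\delta(t+\tau_k)+C .
\]
Letting $k\to\infty$ and using \eqref{shift}, we get $c(t,x)\leq\ell(t)+C$.
Since $c(t,x)=-c(-t,\f_tx)$, the function $c-\ell$ is bounded on $\CC\times Y$.

Finally, take any sequence $b_i\in\CC$. For $k_i$ large enough, the sequence
$b_i+\tau_{k_i}$ is extremal and $\f_{b_i+\tau_{k_i}}$ is within $1/i$ of
$\f_{b_i}$ on $Y$. The function $\sigma$ which Proposition \ref{limit} attaches
to it has no zeros, because $c-\ell$ is bounded. Hence a subsequence of
$\f_{b_i}$ converges uniformly on $Y$.
\end{proof}

\begin{tc}
Let $X$ generate a holomorphic flow of positive Lee speed on a compact l.c.K.
manifold. Suppose that the flow preserves either
\begin{enumerate}
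\item a closed one-form cohomologous to $\theta$, or
\item a finite positive Borel measure whose support lies in no proper analytic
subset, for instance a volume form.
\end{enumerate}
Then $X$ is of Lee type. In particular, $(M,J)$ has a Vaisman metric.
\end{tc}

The same propositions give a closed orbit with no invariance hypothesis, even
when $X$ has zeros.

\begin{cd}
A holomorphic flow on a compact l.c.K. manifold has positive Lee speed if and
only if one of its orbits is an elliptic curve on which $\theta$ is not exact.
\end{cd}

\subsection*{Proof of Theorem C}
By Propositions \ref{rigid} and \ref{compact}, it suffices to find $\ell\neq0$
with $S_\ell$ Zariski dense.

In case (1), the invariant form takes constant values on $X$ and $JX$, by
Cartan's formula. So $c-\ell$ is bounded on $\CC\times M$ for some $\ell$, and
$\ell\neq0$ because $\la(M)>0$.

In case (2), apply Proposition \ref{limit} with $Y=M$, and let $\mu$ be the
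restriction of the measure to $M\setminus Y'$. It is invariant, and its support
is still Zariski dense. By dominated convergence $\pi_*\mu=\mu$. By part (4) of
that proposition, $c(\cdot,x)-\ell$ is then bounded both above and below for
$\mu$-almost every $x$. So $S_\ell$ is Zariski dense. \qed

\subsection*{Proof of Corollary D}
Along such an elliptic orbit $c$ grows linearly. Conversely, assume $\la(M)>0$
and let $Y$ be minimal among the invariant analytic sets of positive Lee speed.
Apply Proposition \ref{limit}, and take $y=\pi(x)$ for some
$x\in Y\setminus Y'$. By minimality, $c=o(|t|)$ on $Y'$. But
$c(\cdot,y)\leq\ell+C$, so $y\notin Y'$. Part (4) then shows that
$y\in S_\ell$. The Zariski closure of the orbit of $y$ has positive Lee speed,
so it equals $Y$. By Proposition \ref{rigid}, $Y\subset S_\ell$ and the flow on
$Y$ is relatively compact. Hence $Y$ has no proper nonempty invariant analytic
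subset. In particular it is smooth and connected, and $X$ has no zeros on it.
The form $\theta|_Y$ is not exact, as $c$ is unbounded on $Y$. If $\dim Y=1$ we
are done.

Suppose $\dim Y\geq2$. Proposition \ref{compact} gives a torus $\TT$ and an
invariant Vaisman metric on $Y$, with Lee form $\theta'$. The kernel of
$d(\theta'\circ J)$ is $\CC X$. Let $Z$ lie in the Lie algebra of $\TT$. At a
critical point of $\theta'(JZ)$, Cartan's formula gives $Z\in\CC X$. The set
where this holds is invariant and analytic, so it is all of $Y$, and $Z$ is a
constant multiple of $X$. Thus $\TT$ is the flow itself, and its orbits are
compact invariant curves. This contradicts the minimality of $Y$. \qed

\begin{re}
Neither positive speed nor density can be dropped from Theorem C. The flow of
Remark \ref{inoue} preserves both the Lee form and the volume, and has Lee
speed zero. The flow of Remark \ref{hopfex} has positive Lee speed and
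preserves the Haar measure of the elliptic curve $\{w=0\}$.
\end{re}

\end{document}
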